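\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The infinite completely normal basis theorem]
{A short proof of the infinite completely normal basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lundstr\"om recently showed that every Galois extension $L/K$ with
group $G$ admits an equivariant isomorphism $C(G,K)\to L$ which induces
isomorphisms $C(H,L^H)\to L$ for all open subgroups $H$. We give a
short proof in which all these maps come from one linear form $L\to K$.
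It needs no Galois theory of rings, no lifting of units or of normal
basis generators, and no inverse-limit theorem for Zariski-open sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider a Galois extension of fields $L/K$, and give its group $G$ the
Krull topology. If the degree is finite, an element whose images under
$G$ form a $K$-basis of $L$ is a \emph{normal basis generator} for
$L/K$. The classical normal basis theorem
\cite[Ch.~VI, \S13]{Lang} says that such elements exist. One element
can even be made to serve over all intermediate fields, and it is then
called \emph{completely normal}.

\begin{theorem}[Completely normal basis theorem]\label{thm:finite}
Every Galois extension of finite degree has a completely normal element.
\end{theorem}

This is due to Faith \cite{Faith} for infinite $K$ and to Blessenohl
and Johnsen \cite{BJ} for finite $K$. Hachenberger \cite{H94}
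simplified the proof of the latter case.

In infinite degree the conjugates of one element are too few to form a
basis, and one works with functions instead. For a discrete field $F$,
write $C(G,F)$ for the space of continuous maps $G\to F$, with the
action $(\sigma f)(\tau)=f(\sigma^{-1}\tau)$. When $G$ is finite, a
normal basis generator $x$ amounts to the isomorphism
$f\mapsto\sum_\sigma f(\sigma)\sigma(x)$ from $C(G,K)$ to $L$. Lenstra
\cite[Theorem~1]{Lenstra} removed the finiteness assumption.

\begin{theorem}[Infinite normal basis theorem]\label{thm:Lenstra}
For every Galois extension $L/K$ with group $G$, the $K[G]$-modules
$C(G,K)$ and $L$ are isomorphic.
\end{theorem}

If $H$ is an open subgroup of $G$, we view functions on $H$ as
functions on $G$ that vanish outside $H$. A $K[G]$-linear map
$\varphi:C(G,K)\to L$ then gives the $L^H[H]$-linear map
\[
\varphi^H:C(H,L^H)\cong L^H\otimes_K C(H,K)\to L,
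\qquad a\otimes f\mapsto a\varphi(f).
\]
Our subject is Lundstr\"om's common extension of the two theorems
\cite[Theorem~3]{Lundstrom}.

\begin{theorem}[Infinite completely normal basis theorem]\label{thm:main}
For every Galois extension $L/K$ with group $G$, the $K[G]$-module
isomorphism $\varphi:C(G,K)\to L$ can be chosen so that $\varphi^H$ is
an isomorphism for all open subgroups $H$ of $G$.
\end{theorem}

For finite $K$, Lundstr\"om deduces this from Theorem~\ref{thm:finite}
by compactness, and notes that it is equivalent to a result of
Hachenberger \cite[Theorem~26.4]{H97}. The main work in
\cite{Lundstrom} concerns infinite $K$. There, completely normal
elements are shown to lift along trace maps, by means of resolvents and
the lifting of units in group algebras. Compatible lifts are then
obtained from a new theorem on inverse limits, applied to Zariski-open
subsets of affine subspaces.

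We need neither step. A linear form $L\to K$ extends to an $L$-linear
form $\mu$ on $L\otimes_K L\cong C(G,L)$, and we take $\varphi$ and all
the $\varphi^H$ to be restrictions of $\mu$. It suffices that $\mu$
vanish on no simple $L[H]$-submodule of any $C(H,L)$, and this is
ensured by the nonvanishing of certain determinants. The key
observation, Lemma~\ref{lem:test}, is that these determinants depend on
a locally finite family of subspaces of $C(G,L)$. The values of $\mu$
on a basis can therefore be chosen one scalar at a time. For infinite
$K$ the argument does not even assume the classical normal basis
theorem.

Several ingredients are borrowed. The use of $L\otimes_K L$ goes back
to Deuring \cite{Deuring}. Showing that a determinant is nonzero by
evaluating at the identity of $G$ is the device of Artin's proof of the
normal basis theorem; see \cite[Ch.~VI, \S13]{Lang}. From
\cite{Lundstrom} we keep the idea of a transfinite recursion with fewer
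than $|K|$ constraints at each step, and the use of compactness for
finite $K$. We do not reprove the further results of that paper on ring
extensions and on extending prescribed families of generators.

Section~\ref{sec:preliminaries} contains a lemma of linear algebra,
which Section~\ref{sec:functions} applies to $C(G,L)$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:galois}. Beyond
textbook facts, the proof uses only Theorem~\ref{thm:finite} for finite
fields, which \cite{Lundstrom} also quotes. A reader who accepts that
theorem can stop there. For completeness, the appendix proves it too.

\section{Preliminaries}\label{sec:preliminaries}

We keep $L/K$ and $G$ as above. The identity of $G$ is $e$, and
$\mathcal U$ is the set of its open normal subgroups. A superscript
subgroup on a module denotes fixed points. We say that two subspaces of
a vector space \emph{meet} if their intersection is nonzero. A family
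of subspaces $(W_i)_{i\in I}$ is \emph{locally finite} if each
finite-dimensional subspace meets $W_i$ for only finitely many $i$.

\begin{lemma}\label{lem:avoid}
Suppose that $K$ is infinite, and let $V$ be an $L$-vector space with a
basis $B$ such that $|B|\le|K|$. Let $(W_i)_{i\in I}$ be a locally
finite family of finite-dimensional subspaces of $V$, and let $P_i$ be
a nonzero polynomial function on the dual space $W_i^*$. Then there is
an $L$-linear form $\mu:V\to L$ with $\mu(B)\subseteq K$ and
$P_i(\mu|_{W_i})\ne0$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that all $W_i$ are nonzero. Well-order $B$ so that every
element has fewer than $|K|$ predecessors. By Gaussian elimination,
$W_i$ has a basis $w_{i1},\dots,w_{id}$, with $d$ depending on $i$, of
the form
\[
w_{ij}=b_{ij}+(\text{a linear combination of predecessors of }b_{ij}),
\]
where $b_{i1}<\dots<b_{id}$ lie in $B$. Write $P_i$ as a polynomial in
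the coordinates $X_j=\nu(w_{ij})$ of $\nu\in W_i^*$. We choose the
values $\mu(b)\in K$ by recursion on $b\in B$ so that, whenever
$b=b_{ij}$,
\begin{equation}\label{eq:partial}
P_i\bigl(\mu(w_{i1}),\dots,\mu(w_{ij}),X_{j+1},\dots,X_d\bigr)
\text{ is a nonzero polynomial.}
\end{equation}
The case $j=d$ of \eqref{eq:partial} is the assertion of the lemma.

Suppose that the values at all predecessors of $b$ have been chosen,
and let $b=b_{ij}$. The polynomial
$P_i(\mu(w_{i1}),\dots,\mu(w_{i,j-1}),X_j,\dots,X_d)$ is nonzero, by an
earlier step or because $j=1$. Only finitely many substitutions for
$X_j$ turn it into the zero polynomial. As $\mu(w_{ij}-b)$ is already
determined, the index $i$ forbids only finitely many values of
$\mu(b)$.

For each such $i$, the space $W_i$ meets the span of $F\cup\{b\}$ for
some finite set $F$ of predecessors of $b$. There are fewer than $|K|$
sets $F$, and by local finiteness each accounts for finitely many $i$.
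The forbidden values thus form a union of fewer than $|K|$ finite sets.
Such a union cannot cover the infinite set $K$, so $\mu(b)$ can be
chosen.
\end{proof}

\section{Continuous functions}\label{sec:functions}

From now on $V=C(G,L)$. The group $G$ acts on $V$ by translation only,
without acting on the values, so the action is $L$-linear. For
$N\in\mathcal U$, the subspace $V^N$ consists of the functions on the
finite group $G/N$. Since $G$ is profinite, $V$ is the directed union
of the $V^N$.

Let $H$ be an open subgroup of $G$, and $D$ an open normal subgroup of
$H$. Define $W_{H,D}\subseteq V$ to be the sum of those simple
$L[H]$-submodules of $C(H,L)$ on which the action of $H$ has kernel
exactly $D$. Its elements are functions on $H/D$, so it has finite
dimension.

\begin{lemma}\label{lem:test}
Every nonzero $L[H]$-submodule of $C(H,L)$ meets $W_{H,D}$ for some
$D$. The family $(W_{H,D})$, indexed by all pairs $(H,D)$, is locally
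finite in $V$.
\end{lemma}

\begin{proof}
A nonzero element of $C(H,L)$ is fixed by some $N\in\mathcal U$
contained in $H$. It therefore generates a finite-dimensional submodule
on which $N$ acts trivially. This contains a simple submodule, whose
kernel contains $N$ and so is open. The first assertion follows.

Every finite-dimensional subspace of $V$ lies in some $V^N$, and only
finitely many subgroups of $G$ contain $N$. For the second assertion it
is thus enough to show that $N\subseteq D$ whenever $W_{H,D}\cap V^N$
contains a function $f\ne0$. The support of $f$ lies in $H$ and
contains a coset of $N$, so $N\subseteq H$. Write $W_{H,D}$ as a direct
sum of simple $L[H]$-modules with kernel $D$. The components of $f$ are
fixed by $N$, so $S^N\ne0$ for some summand $S$. Since $N$ is normal,
$S^N$ is a submodule of $S$. Hence $S^N=S$, which means that
$N\subseteq D$.
\end{proof}

\begin{proposition}\label{prop:form}
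Suppose that $K$ is infinite, and let $B$ be an $L$-basis of $V$ with
$|B|\le|K|$. Then there is an $L$-linear form $\mu:V\to L$ with
$\mu(B)\subseteq K$ such that, for every open subgroup $H$, the kernel
of $\mu$ contains no nonzero $L[H]$-submodule of $C(H,L)$.
\end{proposition}

\begin{proof}
For each nonzero $W_{H,D}$, choose a basis $f_1,\dots,f_d$. These are
linearly independent functions on $H$, so there are
$h_1,\dots,h_d\in H$ with $\det(f_k(h_j^{-1}))_{j,k}\ne0$. Put
\[
P_{H,D}(\nu)=\det\bigl(\nu(h_jf_k)\bigr)_{j,k},
\qquad \nu\in W_{H,D}^*.
\]
This polynomial function is nonzero at the form $\nu(f)=f(e)$.
Lemmas~\ref{lem:avoid} and~\ref{lem:test} give a form $\mu$ with
$\mu(B)\subseteq K$ for which all the matrices $(\mu(h_jf_k))_{j,k}$
are invertible. Thus every nonzero $f\in W_{H,D}$ has a translate
$h_jf$ outside $\ker\mu$. By Lemma~\ref{lem:test}, every nonzero
$L[H]$-submodule of $C(H,L)$ contains such an $f$, and hence also this
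translate.
\end{proof}

\section{Galois field extensions}\label{sec:galois}

For $a\in L$, define $\hat a\in V$ by $\hat a(\sigma)=\sigma(a)$. The
$L$-linear map
\begin{equation}\label{eq:tensor}
L\otimes_K L\to V,\qquad c\otimes a\mapsto c\hat a,
\end{equation}
is an isomorphism. Indeed, let $N\in\mathcal U$ and let $(a_j)$ be a
$K$-basis of $L^N$. The restriction $L\otimes_K L^N\to V^N$ has the
square matrix $(\sigma(a_j))_{\sigma\in G/N,\,j}$, which is invertible
by Dedekind's independence of automorphisms. Now take the union over
$N$.

Consequently, each $\lambda\in\Hom_K(L,K)$ determines a unique
$L$-linear form $\mu_\lambda:V\to L$ with
$\mu_\lambda(\hat a)=\lambda(a)$ for all $a\in L$.

\begin{proposition}\label{prop:criterion}
The restriction $\varphi$ of $\mu_\lambda$ to $C(G,K)$ is
$K[G]$-linear. For every open subgroup $H$, the map $\varphi^H$ is the
restriction of $\mu_\lambda$ to $C(H,L^H)$, and it is an isomorphism as
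soon as it is injective.
\end{proposition}

\begin{proof}
Let $f=\sum_jc_j\hat a_j\in C(G,K)$ and $\sigma\in G$. Since the values
of $f$ lie in $K$,
\[
(\sigma f)(\tau)=\sigma\bigl(f(\sigma^{-1}\tau)\bigr)
=\sum_j\sigma(c_j)\hat a_j(\tau).
\]
Hence
$\varphi(\sigma f)=\sum_j\sigma(c_j)\lambda(a_j)=\sigma(\varphi(f))$.

The maps $\varphi^H$ and $\mu_\lambda$ are $L^H$-linear and agree on
$C(H,K)$, so they agree on $C(H,L^H)$. For $N\in\mathcal U$ with
$N\subseteq H$, the $H$-equivariant map $\varphi^H$ sends $C(H,L^H)^N$
into $L^N$. Both spaces have dimension $[H:N]$ over $L^H$. If
$\varphi^H$ is injective, its image therefore contains all these fields
$L^N$, and their union is $L$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Since $\varphi^G=\varphi$, Proposition~\ref{prop:criterion} reduces the
theorem to finding a form $\lambda$ such that $\mu_\lambda$ is
injective on $C(H,L^H)$ for every open subgroup $H$.

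Case 1: $K$ is finite. With the topology of pointwise convergence,
$\Hom_K(L,K)$ is a product of copies of $K$ and so is compact. For
$N\in\mathcal U$, let $\Lambda_N$ be the set of those $\lambda$ for
which $\mu_\lambda$ is injective on $C(H,L^H)^N$ for all subgroups
$H\supseteq N$. As $V^N$ is spanned by the $\hat a$ with $a\in L^N$,
this condition involves only the values of $\lambda$ on the finite set
$L^N$. Thus $\Lambda_N$ is closed. Clearly
$\Lambda_{M\cap N}\subseteq\Lambda_M\cap\Lambda_N$.

By Theorem~\ref{thm:finite} for finite fields, $L^N/K$ has a completely
normal element $x$. Let $\lambda$ be any $K$-linear extension to $L$ of
the form $a\mapsto\Tr_{L^N/K}(xa)$. Then
\[
\mu_\lambda(f)=\sum_{\sigma\in G/N}f(\sigma)\sigma(x)
\qquad(f\in V^N),
\]
because this holds for $f=\hat a$ with $a\in L^N$. The elements $h(x)$,
$h\in H/N$, are linearly independent over $L^H$, so
$\lambda\in\Lambda_N$. The sets $\Lambda_N$ are therefore nonempty, and
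by compactness they have a common point. This is the required form.

Case 2: $K$ is infinite. Let $A$ be a $K$-basis of $L$. By
\eqref{eq:tensor}, the set $B=\{\hat a\mid a\in A\}$ is an $L$-basis of
$V$, and $|B|\le|L|=|K|$ because $L/K$ is algebraic. Take $\mu$ from
Proposition~\ref{prop:form}. Since $\mu(B)\subseteq K$, the form
$\lambda(a)=\mu(\hat a)$ takes its values in $K$, and
$\mu=\mu_\lambda$. Suppose that $f\in C(H,L^H)$ and $\mu(f)=0$. The
equivariance of $\varphi^H$ gives $\mu(hf)=h(\mu(f))=0$ for all
$h\in H$. Thus $\mu$ vanishes on the $L[H]$-submodule generated by $f$,
and so $f=0$. \qed

\appendix

\section{Extensions of finite fields}

We prove Theorem~\ref{thm:finite} for finite fields, again by choosing
a linear form. The ingredients are known. The reduction to prime power
degree and the division into cases are standard \cite{BJ,H94}, and the
use of roots of unity and their traces goes back to Semaev
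\cite{Semaev} and Hachenberger \cite{H96a,H96b}.

Let $E/F$ be an extension of finite fields whose degree $m$ is prime to
the characteristic, and let $\sigma$ generate its group. By Dedekind's
theorem, the minimal and characteristic polynomials of $\sigma$ both
equal $X^m-1$, which is squarefree. The simple $F[\sigma]$-submodules
of $E$ are therefore the spaces $\ker g(\sigma)$, for the irreducible
factors $g$ of $X^m-1$. In particular,
\begin{equation}\label{eq:direct}
E\text{ is the direct sum of all its simple $F[\sigma]$-submodules.}
\end{equation}

\begin{lemma}\label{lem:roots}
Suppose that $m$ is a power of a prime $r$ dividing $|F|-1$, and that
$4$ divides $|F|-1$ if $r=2$. Let $\Theta$ be the Sylow $r$-subgroup of
$E^\times$, and call the spaces $F\theta$, $\theta\in\Theta$, the
\emph{lines} of $E/F$. Then $E$ is the direct sum of its lines, and its
simple $F[\sigma]$-submodules are exactly the modules
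$F[\sigma]\theta$, $\theta\in\Theta$.
\end{lemma}

\begin{proof}
For $d\mid m$, the hypotheses and the binomial theorem show that the
$r$-part of $(|F|^d-1)/(|F|-1)$ is $d$. So $\Theta/(\Theta\cap F)$ is
cyclic of order $m$, and its subgroup of order $d$ is
$(\Theta\cap F_d)/(\Theta\cap F)$, where $F_d$ is the intermediate
field of degree $d$. Hence the degree of $\theta\in\Theta$ over $F$
equals its order modulo $\Theta\cap F$. In particular, a generator of
$\Theta$ generates the field $E$ over $F$. The $m$ lines thus span $E$,
and their sum is direct.

Let $\theta\in\Theta$ have degree $d$. If $d=1$, then
$F[\sigma]\theta=F$ is simple. Suppose that $d>1$. The minimal
polynomial of $\theta$ is $X^d-\theta^d$, so
$F[\sigma]\theta=F(\zeta)\theta$ with $\zeta$ a root of unity of order
$d$. The automorphism $\sigma^{d/r}$ fixes $\theta^r$ but not $\theta$.
It therefore multiplies $\theta$ by a root of unity of order $r$, which
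lies in $F$, and it acts on all of $F[\sigma]\theta$ by this scalar. So
every eigenvalue of $\sigma$ on $F[\sigma]\theta$ has order $d$, and
every nonzero submodule has dimension at least $[F(\zeta):F]$. Thus
$F[\sigma]\theta$ is simple. These modules span $E$, so by
\eqref{eq:direct} there are no other simple submodules.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:finite} for finite fields}

Suppose that $L=L_1L_2$ with $[L_1:K]$ and $[L_2:K]$ coprime, and that
$x_j$ is completely normal for $L_j/K$. Each subgroup $H$ of $G$ is a
product $H_1\times H_2$ with $H_j\le\Gal(L_j/K)$. The $|H|$ conjugates
$h_1(x_1)h_2(x_2)$ of $x_1x_2$ span $L$ over $L^H$, so $x_1x_2$ is
completely normal. We may thus assume that $[L:K]>1$ is a power of a
prime $r$.

It suffices to find $\lambda\in\Hom_K(L,K)$ with $\lambda(W)\ne0$ for
every $H\le G$ and every nonzero $L^H[H]$-submodule $W$ of $L$. Indeed,
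write $\lambda(y)=\Tr_{L/K}(xy)$ with $x\in L$. Suppose that
$\sum_{h\in H}a_hh(x)=0$ with $a_h\in L^H$, and put
$u=\sum_ha_hh^{-1}$. Then
$\lambda(u(y))=\Tr_{L/K}(y\sum_ha_hh(x))=0$ for all $y\in L$. Since $H$
is abelian, $u(L)$ is an $L^H[H]$-submodule, so $u(L)=0$. By Dedekind's
theorem all $a_h$ vanish. Hence $x$ is completely normal.

Case 1: $r$ is the characteristic. The $r$-group $H$ fixes a nonzero
element of $W$, so $W\supseteq L^H$. Any $\lambda$ with
$\lambda(1)\ne0$ will do.

Case 2: $r$ is not the characteristic, and $r$ is odd or
$|K|\equiv1\pmod4$. Let $F$ arise from $K$ by adjoining the $r$th roots
of unity, and put $E=LF$. As $[F:K]$ divides $r-1$, we can identify
$\Gal(E/F)$ with $G$ and $\Delta=\Gal(E/L)$ with $\Gal(F/K)$. For a
line $\ell$ of $E/F$, put $T_\ell=\Tr_{E/L}(\ell)$. This $K$-subspace
of $L$ is nonzero, since $\ell$ spans $E$ over $L$. It depends only on
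the $\Delta$-orbit of $\ell$, and lies in the sum of the lines in that
orbit. By Lemma~\ref{lem:roots}, the sum of the $T_\ell$, one for each
orbit, is direct. So we can choose $\lambda$ nonzero on every $T_\ell$.
Given $W$, its $F$-span $FW$ is a nonzero $E^H[H]$-submodule of $E$.
Lemma~\ref{lem:roots}, applied to $E/E^H$, shows that $FW$ contains
some $\theta\in\Theta$. Then
$T_{F\theta}\subseteq\Tr_{E/L}(FW)\subseteq W$, so $\lambda(W)\ne0$.

Case 3: $r=2$ and $|K|\equiv3\pmod4$. The quadratic subextension of $L$
is $F=K(i)$ with $i^2=-1$, and Lemma~\ref{lem:roots} applies to $L/F$.
Choose $\lambda_0\in\Hom_K(L,K)$ nonzero on every line of $L/F$. Since
the conjugates of $i$ are $\pm i$, the map $S\mapsto iS$ is an
involution on the set of simple $K[G]$-submodules of $L$. By
\eqref{eq:direct} for $L/K$, the field $L$ is the direct sum of the
distinct spaces $FS=S+iS$, which we call blocks. Blocks are
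$F[\Gal(L/F)]$-submodules. So \eqref{eq:direct} and
Lemma~\ref{lem:roots} for $L/F$ show that every block contains a line
and every line lies in a block.

For a block $S+iS$, the set $C=\{c\in F\mid\lambda_0(cS)=0\}$ is
therefore a proper $K$-subspace of $F$. Pick
$c\in F\setminus(C\cup iC)$, and define $\lambda(y)=\lambda_0(cy)$ on
this block. Then $\lambda$ is nonzero on $S$, on $iS$, and, as $c\ne0$,
on every line in the block. If $H=G$, then $W$ contains a simple
$K[G]$-submodule. Otherwise $F\subseteq L^H$, and
Lemma~\ref{lem:roots} for $L/L^H$ shows that $W$ contains a line of
$L/F$. In both cases $\lambda(W)\ne0$. \qed

\subsection*{Use of AI tools}
This note, including its proofs, was written by an AI system.

\end{document}
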